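\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}
\newenvironment{proof}{\par\noindent{\bf Proof.} }{\hfill\rule{7pt}{7pt}\par\medskip}
\newcommand{\R}{\mathbb R}
\newcommand{\dt}{\Delta t}
\newcommand{\jump}[1]{[\![#1]\!]}
\newcommand{\avg}[1]{\{#1\}}
\newcommand{\cT}{\mathcal T}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cU}{\mathcal U}

\title{\bf\Large An explicit cut cell scheme of arbitrary order for hyperbolic systems on a time-dependent domain}
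\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct an explicit, conservative discontinuous Galerkin scheme for symmetrisable hyperbolic systems on a domain that moves through a fixed mesh. A ghost penalty extends the solution to the cells needed in the next time step, and only a block-diagonal mass matrix is inverted. The residual of a local Taylor predictor is tested with polynomials transported by the adjoint equation. For polynomial degree $k$, we prove stability and an $L^2$ error bound of order $h^{k+1/2}$ under a CFL condition $\dt\le ch$ whose constant does not depend on the size of the cut cells. The result holds in every dimension $d$, for all $k\ge0$ in the linear case, and for smooth solutions of nonlinear systems if $k>(d+1)/2$. It applies to the wave and Maxwell equations with moving reflectors and to the compressible Euler equations with moving walls.
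\end{abstract}

\section{Introduction}

Hyperbolic equations with moving boundaries describe the flow of gas in engines and compressors, and the scattering of acoustic or electromagnetic waves by moving obstacles. We study a system of $m$ balance laws on a domain $\Omega(t)\subset\R^d$ with prescribed motion, for $t\in I=[0,t_{max}]$:
\begin{equation}\label{pde}
\begin{gathered}
\partial_tu+\sum_{j=1}^d\partial_j\big(F_j(x,t,u)\big)=G(x,t,u)\quad\text{in }\Omega(t),\\
b(x,t,u)=0\quad\text{on }\Gamma(t)=\partial\Omega(t),\qquad u(\cdot,0)=u_0\quad\text{in }\Omega(0).
\end{gathered}
\end{equation}

A mesh that follows the boundary deteriorates under large displacements. Cut cell methods avoid this by intersecting the domain with a fixed mesh of size $h$. Their main difficulty is the \emph{small cell problem}: the intersections can be arbitrarily small, whereas an explicit scheme should run with a time step proportional to $h$, see the survey~\cite{Berger}. When the boundary moves, small cells cannot be removed by a careful choice of mesh, since cells continually enter and leave the domain.

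Many remedies are known for fixed domains. They include $h$-box methods~\cite{BHL}, flux and state redistribution~\cite{CGKM,BG}, domain-of-dependence stabilisation~\cite{EMNS} and ghost penalties~\cite{FK}. Semidiscrete energy stability at high order is proved, for example, in~\cite{FK,TWC}. Fully discrete error bounds are available for a first-order advection scheme~\cite{BEGM} and for the wave equation~\cite{BHLa,CLX}. For nonlinear symmetrisable systems, the classical estimates concern second- and third-order Runge--Kutta discontinuous Galerkin (DG) methods on uncut meshes~\cite{ZS,LSZ}.

Less has been proved for moving boundaries. The schemes in~\cite{TS,SHMS,KMU} are supported mainly by computations. Unfitted space-time discretisations have been studied for conservation laws with a moving interface~\cite{FFKZ} and, recently, for the first-order wave system~\cite{wave}. Burman \& Li~\cite{BL} analyse transport equations on a moving band, in continuous time, as part of a free boundary problem. To our knowledge it has remained open, even for linear transport, whether an \emph{explicit} high-order cut cell scheme on a moving domain can be proved stable and convergent with $\dt$ proportional to $h$.

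Our starting point is an argument of Frei \& Singh~\cite{FS} for the heat equation. They use the implicit extension of Lehrenfeld \& Olshanskii~\cite{LO}, based on ghost penalties~\cite{Burman}, in a scheme whose spatial operator also acts on the old solution. In~\cite[Lemma~3.1]{FS} they pass from a boundary cell to a nearby interior cell, and so bound the mismatch between the old and the new solution by the time increment on the physical domain and by ghost penalties. A parabolic CFL condition then allows the energy estimate to absorb this mismatch.

We adapt this mechanism to equations without diffusion. The old solution is advanced in each cell by a Taylor predictor, as in Lax--Wendroff and ADER schemes~\cite{QDS,DM}. The residual of the predictor is tested with local solutions of the adjoint equation, a device known from localised adjoint and Trefftz methods~\cite{CRHE,MP}. With this combination, the mismatch is multiplied only by jumps and boundary residuals, which the numerical fluxes dissipate. A hyperbolic CFL condition is then enough. For $h^2\le\dt\le c_{CFL}h$ and smooth solutions we obtain
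\[
\max_n\|u(t_n)-u_h^n\|_{L^2(\Omega(t_n))}\le c\,h^{k+1/2},
\]
with constants independent of the cuts (Theorem~\ref{thm:conv}). This is the classical rate of DG methods on general fitted meshes~\cite{JP,Peterson}. For homogeneous linear systems with constant coefficients, a discrete energy is non-increasing (Corollary~\ref{cor:mono}).

Section~\ref{sec:2} defines the scheme. Stability is proved in Section~\ref{sec:3} and convergence in Section~\ref{sec:4}. Section~\ref{sec:5} verifies the assumptions for the main examples, and Section~\ref{sec:6} discusses the scope of the results.

\section{Discretisation}\label{sec:2}

We write $(\cdot,\cdot)_X$ and $\|\cdot\|_X$ for the inner product and norm of $L^2(X)$. Generic constants $c$, and those implied by $O(\cdot)$, do not depend on $h$, on $\dt$, on the time level or on the position of the boundary in the mesh. The mesh size $h\le1$ is always taken sufficiently small.

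\begin{assumption}[Domain]\label{ass:dom}
The set $\Omega(0)$ is a bounded Lipschitz domain and $\Omega(t)=T(\Omega(0),t)$. Here $T\in C^1(\R^d\times I)^d$, each $T(\cdot,t)$ is a diffeomorphism of $\R^d$, and the first derivatives of $T$ and of $T(\cdot,t)^{-1}$ are uniformly bounded.
\end{assumption}

Let $Q=\{(x,t):t\in I,\ x\in\Omega(t)\}$. On $\Gamma(t)$, let $\nu$ be the outer normal and $V_\Gamma$ the normal velocity. We often omit the arguments $(x,t)$, and put
\[
A_j=\partial_uF_j,\quad F_\nu=\sum_j\nu_jF_j,\quad A_\nu=\sum_j\nu_jA_j,\quad A_\Gamma=A_\nu-V_\Gamma\,\mathrm{Id},\quad b'=\partial_ub.
\]

\begin{assumption}[System]\label{ass:sys}
The functions $F_j$ and $G$ are smooth on $\R^{d+1}\times\cU$, where $\cU\subset\R^m$ is open. There is a smooth symmetric positive definite matrix $S(x,t,u)$ such that all $SA_j$ are symmetric. The function $b$ has values in $\R^m$, is measurable in $(x,t)$, and is bounded in $C^2$ on compact subsets of $\cU$, uniformly in $(x,t)$.
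\end{assumption}

\begin{assumption}[Solution and boundary condition]\label{ass:sol}
Problem~\eqref{pde} has a solution $u$ that extends to a function in $C^{k+1}(\R^{d+1})^m$, with $u(\overline Q)\subset\cU$. A bar denotes evaluation along this function, as in $\bar S(x,t)=S(x,t,u(x,t))$. There is $c_b>0$ such that, almost everywhere on the boundary,
\begin{equation}\label{diss}
z\cdot\bar S(\bar A_\Gamma+2\bar b')z\ge c_b|\bar b'z|^2\qquad\forall z\in\R^m.
\end{equation}
\end{assumption}

Section~\ref{sec:5} shows how to write the usual boundary conditions so that~\eqref{diss} holds. We call the problem \emph{linear} if $\cU=\R^m$, the functions $F_j,G,b$ are affine in $u$, and $S$ does not depend on $u$. The barred matrices are then independent of $u$. In that case Section~\ref{sec:3} uses only~\eqref{diss} from Assumption~\ref{ass:sol}, and one may put $u=0$ there.

\subsection{Temporal discretisation}

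Let $\dt=t_{max}/N$, $t_n=n\dt$, $I_n=(t_{n-1},t_n)$ and $\Omega^n=\Omega(t_n)$. The $n$-th slab and its lateral boundary are
\[
Q^n=\{(x,t):t\in I_n,\ x\in\Omega(t)\},\qquad \Sigma^n=\{(x,t):t\in I_n,\ x\in\Gamma(t)\}.
\]

\begin{assumption}[CFL condition]\label{ass:cfl}
We have $h^2\le\dt\le c_{CFL}h$, where $c_{CFL}\le1$ is a sufficiently small constant, independent of $h$ and of the cuts.
\end{assumption}

The lower bound holds for small $h$ whenever the ratio $\dt/h$ is kept fixed.

\subsection{Spatial discretisation}

Let $\cT_h$ be a conforming mesh of simplices or boxes that covers a neighbourhood of all the domains $\overline{\Omega(t)}$. Each cell $K$ is open, has diameter at most $h$, and contains a ball of radius $ch$ with centre $x_K$.

A cell is \emph{active at level $n$} if it meets $\Omega(t)$ for some $t\in[t_n,t_{n+1}]\cap I$. It is \emph{interior} if $\overline K\subset\Omega(t)$ for all these $t$. The other active cells are \emph{boundary cells}. We denote the set of active cells by $\cT_h^n$ and their union by $\Omega_h^n$.

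\begin{lemma}\label{lem:geo}
The surface measure of $\Gamma(t)\cap\overline K$ is at most $ch^{d-1}$. At each level there are at most $ch^{1-d}$ boundary cells, and each of them lies within distance $ch$ of an interior cell.
\end{lemma}
\begin{proof}
The part of the Lipschitz boundary $\Gamma(0)$ in a ball of radius $ch$ has measure $O(h^{d-1})$, and $T$ preserves this property. The closure of a boundary cell meets $\Gamma(t)$ for some $t\in[t_n,t_{n+1}]$. As $\dt\le h$, the cell lies in a $ch$-neighbourhood of $\Gamma(t_n)$, which has volume $O(h)$.

An active cell contains a point $T(x,t)$ with $x\in\Omega(0)$ and $t\in[t_n,t_{n+1}]$. By the cone property, for fixed $M$ and small $h$ the domain $\Omega(0)$ contains a ball of radius $Mh$ whose centre $x'$ satisfies $|x-x'|\le cMh$. If $M$ is large enough, the images of this ball at all times in $[t_n,t_{n+1}]\cap I$ contain the ball of radius $2h$ around $T(x',t_n)$. That ball contains an interior cell.
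\end{proof}

To each boundary cell $K$ we assign one such interior cell $R^n(K)$, its \emph{root}. For interior cells we set $R^n(K)=K$. A cell is the root of a bounded number of cells.

Let $V_h^n$ be the space of $\R^m$-valued functions on $\Omega_h^n$ that are polynomials of total degree at most $k$ on each cell. No continuity is imposed. We regard $v_K=v|_K$ as a polynomial on $\R^d$. Following~\cite{BNV}, we use the ghost penalty
\[
g_h^n(v,w)=\sum_{K\in\cT_h^n}\big(v_K-v_{R^n(K)},\,w_K-w_{R^n(K)}\big)_K,\qquad |v|_{g,n}^2=g_h^n(v,v).
\]
The $L^2$ norms of a polynomial on two cells at distance $O(h)$ are equivalent. Since roots lie in $\Omega^n$, the triangle inequality gives
\begin{equation}\label{ext}
c^{-1}\|v\|_{\Omega_h^n}^2\le\|v\|_{\Omega^n}^2+|v|_{g,n}^2\le c\|v\|_{\Omega_h^n}^2\qquad\forall v\in V_h^n.
\end{equation}

Let $\cF^n$ be the set of points $(x,t)\in Q^n$ for which $x$ lies on a facet. Each facet carries a normal $\nu$, pointing from its minus side to its plus side. We put $\jump v=v^--v^+$ and $\avg v=\frac12(v^-+v^+)$. Integrals over $\cF^n$ and $\Sigma^n$ use spatial surface measure times $dt$, and traces on $\Sigma^n$ are taken from inside. For functions $a,f_1,\dots,f_d$ that are $C^1$ on each $\overline{K\times I_n}$, the divergence theorem reads
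\begin{equation}\label{gauss}
\int_{Q^n}\Big(\partial_ta+\sum_j\partial_jf_j\Big)
=\int_{\Omega^n}a(t_n)-\int_{\Omega^{n-1}}a(t_{n-1})+\int_{\cF^n}\jump{f\cdot\nu}+\int_{\Sigma^n}(f\cdot\nu-V_\Gamma a).
\end{equation}
Here and below, derivatives are taken cell by cell. By Lemma~\ref{lem:geo},
\begin{equation}\label{meas}
\mathrm{meas}\big((\cF^n\cup\Sigma^n)\cap(\overline K\times I_n)\big)\le c\,\dt\,h^{d-1}.
\end{equation}

\subsubsection{Discrete variational formulation}

Fix any parameters $\beta>0$ and $\gamma_g>0$. The strong residual of a function $p$ is
\[
\cN(p)=\partial_tp+\sum_j\partial_j\big(F_j(p)\big)-G(p)=\partial_tp+\sum_jA_j(p)\partial_jp-\tilde G(p),
\]
where $\tilde G$ is $G$ minus the derivatives of the $F_j$ with respect to their arguments $x_j$. The DG residual with Lax--Friedrichs flux is
\begin{equation}\label{res}
\cR^n(p;w)=(\cN(p),w)_{Q^n}-(\jump{F_\nu(p)},\avg w)_{\cF^n}+\frac\beta2(\jump p,\jump w)_{\cF^n}+(b(p),w)_{\Sigma^n}.
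\end{equation}
All integrals are assumed to be exact. The initial value $u_h^0\in V_h^0$ is defined by
\begin{equation}\label{init}
(u_h^0,v)_{\Omega^0}+\gamma_gg_h^0(u_h^0,v)=(u_0,v)_{\Omega^0}\qquad\forall v\in V_h^0.
\end{equation}
Given $u_h^{n-1}$, let $z_K=(x_K,t_{n-1})$ for $K\in\cT_h^{n-1}$. A time step has three parts.

\paragraph{Predictor.} For $y\in V_h^{n-1}$, let $\cP^ny$ be given on $K\times I_n$ by the polynomial $p_K$ of total degree at most $k$ in $(x,t)$ such that
\begin{equation}\label{pred}
p_K(\cdot,t_{n-1})=y_K,\qquad \partial_{x,t}^\alpha\,\cN(p_K)(z_K)=0\quad\text{for }|\alpha|\le k-1.
\end{equation}
Its coefficients follow from the explicit Cauchy--Kovalevskaya recursion~\eqref{rec} below.

\paragraph{Test functions.} Let $A_{j,K}=A_j(z_K,u_h^{n-1}(x_K))$. For $v\in V_h^n$, define $W^nv$ on $K\times I_n$ by
\begin{equation}\label{test}
(W^nv)_K=\sum_{l=0}^k\frac{(t_n-t)^l}{l!}\Big(\sum_jA_{j,K}^T\partial_j\Big)^l\,v_{R^{n-1}(K)}.
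\end{equation}
This is well defined because $R^{n-1}(K)\subset\Omega^n$. The polynomial $w=(W^nv)_K$ satisfies
\begin{equation}\label{adj}
\partial_tw+\sum_jA_{j,K}^T\partial_jw=0,\qquad w(\cdot,t_n)=v_{R^{n-1}(K)}.
\end{equation}

\paragraph{Update.} With $p^n=\cP^nu_h^{n-1}$, find $u_h^n\in V_h^n$ such that
\begin{equation}\label{scheme}
(u_h^n,v)_{\Omega^n}+\gamma_gg_h^n(u_h^n,v)=(p^n(t_n),v)_{\Omega^n}-\cR^n(p^n;W^nv)\qquad\forall v\in V_h^n.
\end{equation}
The ghost penalty extends $u_h^n$ to every cell needed in the next slab. Through~\eqref{test}, the residual of a boundary cell is passed to its root, much as in flux redistribution~\cite{CGKM}.

\begin{lemma}\label{lem:wp}
If $p^n$ has values in $\cU$, then~\eqref{scheme} has a unique solution. Its matrix is block diagonal, with blocks of bounded size, and is spectrally equivalent to the mass matrix of the uncut active cells. With the boundary flux $B(p)=F_\nu(p)-V_\Gamma p+b(p)$,
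\[
\int_{\Omega^n}u_h^n-\int_{\Omega^{n-1}}u_h^{n-1}=\int_{Q^n}G(p^n)-\int_{\Sigma^n}B(p^n).
\]
\end{lemma}
\begin{proof}
The left-hand side of~\eqref{scheme} couples only cells with the same root, and~\eqref{ext} gives the spectral equivalence. For a constant vector $v$ we have $W^nv=v$ and $g_h^n(u_h^n,v)=0$. The balance then follows from~\eqref{gauss}.
\end{proof}

\section{Stability analysis}\label{sec:3}

We estimate the difference between the discrete solution and a second sequence of discrete functions. In the nonlinear case both have to stay close to $u$, as in the classical linearisation argument~\cite{Strang,ZS}. We call $y\in V_h^l$ \emph{admissible} if the problem is linear, or if
\[
\|y-u(t_l)\|_{L^\infty(\Omega_h^l)}\le h.
\]
The energy norm is $\|v\|_{S,n}^2=(\bar S(\cdot,t_n)v,v)_{\Omega^n}$. It is equivalent to $\|v\|_{\Omega^n}^2$.

\subsection{Auxiliary estimates}

Fix $n$ and $K\in\cT_h^{n-1}$. By the \emph{coefficients} of a polynomial $q$ of degree at most $k$ we mean those in the scaled variables $\hat x=(x-x_K)/h$ and $\hat t=(t-t_{n-1})/h$. Let $|q|_K$ be $h^{d/2}$ times their largest modulus. Then
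\begin{equation}\label{inv}
|q|+h|\nabla_{x,t}q|\le ch^{-d/2}|q|_K\quad\text{on }K\times I_n.
\end{equation}
For polynomials in $x$ alone, $|\cdot|_K$ is equivalent to $\|\cdot\|_K$. On such polynomials we define the evolution with frozen coefficients
\[
E_K(s)=\exp\Big(-s\sum_j\bar A_j(z_K)\partial_j\Big),
\]
which is a finite sum. Since $\dt\le h$, scaling shows that for $t_*\in\{t_{n-1},t_n\}$ the space-time polynomial $E_K(t-t_*)v$ satisfies
\begin{equation}\label{Ebound}
|E_K(t-t_*)v|_K\le c\|v\|_K.
\end{equation}
For the same reason, changing the matrices by $O(h)$ changes this polynomial by $O(h)\|v\|_K$ in the norm $|\cdot|_K$. Both statements also hold for the transposed matrices. If $u_h^{n-1}$ is admissible, then $A_{j,K}=\bar A_j+O(h)$ on $K\times I_n$. As the roots lie in $\Omega^n$, we obtain
\begin{equation}\label{Wbound}
\sum_{K\in\cT_h^{n-1}}h^d\|W^nv\|_{L^\infty(K\times I_n)}^2\le c\sum_{K\in\cT_h^{n-1}}\|v\|_{R^{n-1}(K)}^2\le c\|v\|_{\Omega^n}^2.
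\end{equation}

\begin{lemma}[Predictor]\label{lem:pred}
Let $y_1,y_2\in V_h^{n-1}$ be admissible, $\xi=y_1-y_2$ and $q=\cP^ny_1-\cP^ny_2$. Then
\begin{equation}\label{qE}
|q_K-E_K(t-t_{n-1})\xi_K|_K\le ch\|\xi\|_K.
\end{equation}
In the nonlinear case, moreover, $|\cP^ny_i-u|\le ch$ and $|\nabla\cP^ny_i|\le c$ on $K\times I_n$. In particular, the predictors have values in $\cU$.
\end{lemma}
\begin{proof}
For $p=\sum p_{\alpha,l}\,\hat x^\alpha\hat t^{\,l}$ we have
\[
h\cN(p)=\partial_{\hat t}p+\sum_jA_j\big(z_K+h(\hat x,\hat t),p\big)\partial_{\hat x_j}p-h\tilde G\big(z_K+h(\hat x,\hat t),p\big).
\]
For $|\alpha|+l\le k-1$, the Taylor coefficient $r_{\alpha,l}$ of this function at the origin has the form
\begin{equation}\label{rec}
r_{\alpha,l}=(l+1)p_{\alpha,l+1}+\Psi_{\alpha,l}.
\end{equation}
Here $\Psi_{\alpha,l}$ is a smooth function of $h$, of $z_K$ and of the $p_{\alpha',l'}$ with $l'\le l$, defined whenever $p_{0,0}\in\cU$. By induction on $l$,
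\begin{equation}\label{Phi}
p=\Phi(y,r,h,z_K),\qquad y=p(\cdot,t_{n-1}),
\end{equation}
where $\Phi$ is a smooth map between coefficient spaces, also at $h=0$. The predictor corresponds to $r=0$.

Let $u_K$ be the constant $u(z_K)$. Then $\Phi(u_K,0,0,z_K)=u_K$. Let $\tilde q$ be the derivative of $\Phi$ at this point with respect to $y$, in the direction $\xi_K$. It has initial value $\xi_K$, and the Taylor coefficients of $\partial_{\hat t}\tilde q+\sum_j\bar A_j(z_K)\partial_{\hat x_j}\tilde q$ vanish up to order $k-1$. This expression has degree at most $k-1$, so it is zero. Hence $\tilde q=E_K(t-t_{n-1})\xi_K$.

In the nonlinear case, the coefficients of $y_i-u_K$ are $O(h)$. Therefore
\[
D_y\Phi(y,0,h,z_K)=D_y\Phi(u_K,0,0,z_K)+O(h)
\]
on the segment between $y_1$ and $y_2$. In the linear case this holds for all $y$, since $\Phi$ is affine in $y$. Integration along the segment gives~\eqref{qE}. Finally, in the nonlinear case the coefficients of $\cP^ny_i-u_K$ are $O(h)$, which gives the remaining bounds.
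\end{proof}

The linearised residual consists of the operator $\cL=\partial_t+\sum_j\bar A_j\partial_j$ and the form
\[
J^n(q,w)=-(\bar A_\nu\jump q,\avg w)_{\cF^n}+\frac\beta2(\jump q,\jump w)_{\cF^n}+(\bar b'q,w)_{\Sigma^n}.
\]
Every term of $J^n$ contains $\jump q$ or $\bar b'q$. Thus
\begin{equation}\label{Jcont}
|J^n(q,w)|\le c\,|q|_{J,n}\|w\|_{\cF^n\cup\Sigma^n},\qquad |q|_{J,n}^2:=\|\jump q\|_{\cF^n}^2+\|\bar b'q\|_{\Sigma^n}^2,
\end{equation}
where the norm of $w$ includes both traces on $\cF^n$.

\begin{lemma}[Linearisation]\label{lem:lin}
Let $a_1,a_2$ be $C^1$ on each $\overline{K\times I_n}$, $K\in\cT_h^{n-1}$. In the nonlinear case, assume $|a_i-u|\le ch$ and $|\nabla a_2|\le c$. Let $e=a_1-a_2$, and let $\mu_K$ be the maximum of $|e|+h|\nabla e|$ on $\overline{K\times I_n}$. If $u_h^{n-1}$ is admissible and $w=W^nv$, then
\[
\big|\cR^n(a_1;w)-\cR^n(a_2;w)-(\cL e,w)_{Q^n}-J^n(e,w)\big|\le c\,\dt\Big(\sum_Kh^d\mu_K^2\Big)^{1/2}\|v\|_{\Omega^n}.
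\]
\end{lemma}
\begin{proof}
On $K\times I_n$,
\begin{align*}
\cN(a_1)-\cN(a_2)-\cL e={}&\sum_j\big(A_j(a_1)-\bar A_j\big)\partial_je+\sum_j\big(A_j(a_1)-A_j(a_2)\big)\partial_ja_2\\
&-\tilde G(a_1)+\tilde G(a_2)=O(\mu_K).
\end{align*}
The mean value theorem gives $F_j(a_1)-F_j(a_2)=\bar A_je+O(h\mu_K)$ and $b(a_1)-b(a_2)=\bar b'e+O(h\mu_K)$. In the linear case, the two sums and these two remainders vanish. We insert the expansions into~\eqref{res}. By~\eqref{meas}, the total remainder is at most $c\,\dt\sum_Kh^d\mu_K\sum_{K'}\|w\|_{L^\infty(K'\times I_n)}$, where $K'$ runs over $K$ and its active neighbours. The Cauchy--Schwarz inequality and~\eqref{Wbound} complete the proof.
\end{proof}

For the next two lemmas, let $u_h^{n-1}$ and $y^{n-1}\in V_h^{n-1}$ be admissible, and let $y^n\in V_h^n$ be arbitrary. We put
\begin{equation}\label{defs}
\xi^l=u_h^l-y^l,\qquad q^n=\cP^nu_h^{n-1}-\cP^ny^{n-1},\qquad \delta^n=\xi^n-q^n(t_n)\quad\text{on }\Omega^n.
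\end{equation}
The function $\delta^n$ takes the role of the time increment in~\cite{FS}.

\begin{lemma}[Energy of the predictor]\label{lem:energy}
On $K\times I_n$ we have
\begin{equation}\label{qbound}
|q^n|+h|\nabla q^n|+|\cL q^n|\le ch^{-d/2}\|\xi^{n-1}\|_K.
\end{equation}
Moreover, there is $c_1>0$ such that
\[
J^n(q^n,\bar Sq^n)\ge\frac12\|q^n(t_n)\|_{S,n}^2-\frac12\|\xi^{n-1}\|_{S,n-1}^2+c_1|q^n|_{J,n}^2-c\,\dt\|\xi^{n-1}\|_{\Omega_h^{n-1}}^2.
\]
\end{lemma}
\begin{proof}
Write $q=q^n$. The bounds for $q$ and $\nabla q$ follow from~\eqref{inv}, \eqref{Ebound} and~\eqref{qE}. The operator $\partial_t+\sum_j\bar A_j(z_K)\partial_j$ annihilates $E_K(t-t_{n-1})\xi_K^{n-1}$. Applied to $q$, it therefore gives $O(h^{-d/2})\|\xi^{n-1}\|_K$, by~\eqref{qE} and~\eqref{inv}. Its coefficients differ from those of $\cL$ by $O(h)$. This proves~\eqref{qbound}.

Now apply~\eqref{gauss} to $a=\frac12q\cdot\bar Sq$ and $f_j=\frac12q\cdot\bar S\bar A_jq$. The matrices $\bar S$ and $\bar S\bar A_j$ are symmetric and $C^1$. Hence the volume integrand is $\bar Sq\cdot\cL q+O(|q|^2)$, and $\jump{f\cdot\nu}=\bar A_\nu\jump q\cdot\avg{\bar Sq}$. Using~\eqref{qbound} for the volume integral, we find
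\begin{align*}
J^n(q,\bar Sq)={}&\frac12\|q(t_n)\|_{S,n}^2-\frac12\|\xi^{n-1}\|_{S,n-1}^2+\frac\beta2(\jump q,\bar S\jump q)_{\cF^n}\\
&+\frac12\big(q,\bar S(\bar A_\Gamma+2\bar b')q\big)_{\Sigma^n}+O(\dt)\|\xi^{n-1}\|_{\Omega_h^{n-1}}^2.
\end{align*}
The claim follows from~\eqref{diss} and the positivity of $\bar S$.
\end{proof}

The scheme cannot be tested with $\bar Sq^n$. We use instead the function $v^n\in V_h^n$ defined by
\begin{equation}\label{vn}
v_K^n=\bar S(x_K,t_n)\,\xi_K^n.
\end{equation}
The following lemma bounds the resulting mismatch. It is our counterpart of~\cite[Lemma~3.1]{FS}.

\begin{lemma}[Mismatch]\label{lem:mis}
The function $\zeta=W^nv^n-\bar Sq^n$ satisfies
\[
\|\zeta\|_{\cF^n\cup\Sigma^n}^2\le c\,\frac{\dt}{h}\Big(\|\delta^n\|_{\Omega^n}^2+|\xi^{n-1}|_{g,n-1}^2+h^2\|\xi^{n-1}\|_{\Omega_h^{n-1}}^2\Big).
\]
\end{lemma}
\begin{proof}
Fix $K\in\cT_h^{n-1}$, and put $R=R^{n-1}(K)$ and $S_K=\bar S(z_K)$. In this proof, $\approx$ means equality on $K\times I_n$ up to a pointwise error
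\[
O(h^{1-d/2})\big(\|\delta^n\|_R+\|\xi^{n-1}\|_R+\|\xi^{n-1}\|_K\big).
\]
The frozen matrices of $K$ and $R$ differ by $O(h)$. Thus~\eqref{qE}, applied on $R$ and on $K$, gives
\[
\xi_R^n\approx\delta_R^n+E_K(\dt)\xi_R^{n-1},\qquad \bar Sq_K^n\approx S_KE_K(t-t_{n-1})\xi_K^{n-1}.
\]
In~\eqref{test} we replace $A_{j,K}$ by $\bar A_j(z_K)$ and $\bar S(x_R,t_n)$ by $S_K$. Both changes are $O(h)$. Since $\bar A_j(z_K)^TS_K=S_K\bar A_j(z_K)$, we obtain
\[
(W^nv^n)_K\approx S_KE_K(t-t_n)\xi_R^n.
\]
Together with $E_K(t-t_n)E_K(\dt)=E_K(t-t_{n-1})$, this yields
\begin{equation}\label{key}
\zeta\approx S_KE_K(t-t_n)\,\delta_R^n+S_KE_K(t-t_{n-1})\big(\xi_R^{n-1}-\xi_K^{n-1}\big).
\end{equation}
By~\eqref{inv} and~\eqref{Ebound},
\[
h^{d/2}\|\zeta\|_{L^\infty(K\times I_n)}\le c\Big(\|\delta^n\|_R+\|\xi_R^{n-1}-\xi_K^{n-1}\|_K+h\|\xi^{n-1}\|_R+h\|\xi^{n-1}\|_K\Big).
\]
We square, use~\eqref{meas} and sum over $K$. Each root lies in $\Omega^n$ and occurs a bounded number of times.
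\end{proof}

\subsection{Stability result}

The \emph{defect} of a sequence $y^l\in V_h^l$ is
\begin{equation}\label{defect}
\cC^l(v)=\big(y^l-(\cP^ly^{l-1})(t_l),v\big)_{\Omega^l}+\gamma_gg_h^l(y^l,v)+\cR^l(\cP^ly^{l-1};W^lv),
\end{equation}
where $W^l$ is still built from $u_h^{l-1}$. We measure it against the norm
\[
\|v\|_{*,l}^2=\dt\|v\|_{\Omega_h^l}^2+|v|_{g,l}^2+\|\jump{W^lv}\|_{\cF^l}^2.
\]

\begin{theorem}[Stability]\label{thm:stab}
Let Assumptions~\ref{ass:dom}--\ref{ass:cfl} hold. Let $u_h^1,\dots,u_h^n$ be computed by~\eqref{scheme} from some $u_h^0\in V_h^0$, and let $y^l\in V_h^l$ for $0\le l\le n$. Suppose that $u_h^l$ and $y^l$ are admissible for $l<n$, and that $|\cC^l(v)|\le\varepsilon_l\|v\|_{*,l}$ for all $v\in V_h^l$ and $1\le l\le n$. Then
\begin{equation}\label{stab}
\|u_h^n-y^n\|_{\Omega_h^n}^2\le c\exp(ct_n)\Big(\|u_h^0-y^0\|_{\Omega_h^0}^2+\sum_{l=1}^n\varepsilon_l^2\Big).
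\end{equation}
For a linear problem, any two discrete solutions satisfy~\eqref{stab} with $\varepsilon_l=0$.
\end{theorem}
\begin{proof}
We treat step $n$; the earlier steps are identical. With the notation~\eqref{defs}, put
\[
X_n=\|\delta^n\|_{\Omega^n}^2+|\xi^n|_{g,n}^2+|q^n|_{J,n}^2,\qquad Y_n=\|\xi^n\|_{\Omega_h^n}^2+\|\xi^{n-1}\|_{\Omega_h^{n-1}}^2.
\]
We subtract~\eqref{defect} from~\eqref{scheme} and test with $v^n$ from~\eqref{vn}. Lemma~\ref{lem:lin} and~\eqref{qbound} give
\begin{equation}\label{erreq}
(\delta^n,v^n)_{\Omega^n}+\gamma_gg_h^n(\xi^n,v^n)+J^n(q^n,\bar Sq^n)=-J^n(q^n,\zeta)-\cC^n(v^n)+O(\dt)Y_n.
\end{equation}
Since $v^n=\bar S(\cdot,t_n)\xi^n+O(h)|\xi^n|$, polarisation and Young's inequality yield
\[
(\delta^n,v^n)_{\Omega^n}\ge\frac12\|\xi^n\|_{S,n}^2-\frac12\|q^n(t_n)\|_{S,n}^2+\frac14\|\delta^n\|_{S,n}^2-ch^2Y_n.
\]
For $R=R^n(K)$ we have $v_K^n-v_R^n=\bar S(x_K,t_n)(\xi_K^n-\xi_R^n)+O(h)|\xi_R^n|$. Hence, for some $c_2>0$,
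\[
\gamma_gg_h^n(\xi^n,v^n)\ge c_2|\xi^n|_{g,n}^2-ch^2Y_n,\qquad |v^n|_{g,n}^2\le c|\xi^n|_{g,n}^2+ch^2Y_n.
\]
We add Lemma~\ref{lem:energy} and use $h^2\le\dt$. The terms with $q^n(t_n)$ cancel, and the left-hand side of~\eqref{erreq} is at least
\[
\frac12\|\xi^n\|_{S,n}^2-\frac12\|\xi^{n-1}\|_{S,n-1}^2+4c_0X_n-c\,\dt\,Y_n
\]
with some $c_0>0$.

On the right-hand side, $\jump{W^nv^n}=\bar S\jump{q^n}+\jump\zeta$ implies
\[
\|v^n\|_{*,n}^2\le c\big(X_n+\dt\,Y_n+\|\zeta\|_{\cF^n\cup\Sigma^n}^2\big).
\]
By~\eqref{Jcont} and Young's inequality,
\[
|J^n(q^n,\zeta)|+|\cC^n(v^n)|\le c_0X_n+c\|\zeta\|_{\cF^n\cup\Sigma^n}^2+c\,\dt\,Y_n+c\varepsilon_n^2.
\]
We bound $\zeta$ by Lemma~\ref{lem:mis} and $Y_n$ by~\eqref{ext}. As $h\le1$, the result is
\begin{align*}
\frac12\|\xi^n\|_{S,n}^2-\frac12\|\xi^{n-1}\|_{S,n-1}^2+3c_0X_n\le{}&c_3\frac{\dt}{h}\big(X_n+|\xi^{n-1}|_{g,n-1}^2\big)\\
&+c\,\dt\big(\|\xi^n\|_{S,n}^2+\|\xi^{n-1}\|_{S,n-1}^2\big)+c\varepsilon_n^2.
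\end{align*}
So far only $h^2\le\dt\le h$ has been used, so $c_0$ and $c_3$ do not depend on $c_{CFL}$. We now require $c_3c_{CFL}\le c_0$. Summing over the steps and using $|\xi^l|_{g,l}^2\le X_l$ for $l\ge1$, we obtain
\[
\|\xi^n\|_{S,n}^2+2c_0\sum_{l=1}^nX_l\le c\|\xi^0\|_{\Omega_h^0}^2+c\,\dt\sum_{l=1}^n\|\xi^l\|_{S,l}^2+c\sum_{l=1}^n\varepsilon_l^2.
\]
For small $h$ we have $c\,\dt\le\frac12$. The discrete Gronwall lemma and~\eqref{ext} then give~\eqref{stab}. For a linear problem $W^l$ does not depend on $u_h^{l-1}$, so every discrete solution has zero defect.
\end{proof}

\begin{corollary}[Constant coefficients]\label{cor:mono}
Let Assumption~\ref{ass:dom} and~\eqref{diss} hold for a linear problem with $F_j=A_ju$, $G=0$ and $b=b'(x,t)u$, where $A_j$ and $S$ are constant. If $\dt/h$ is at most a sufficiently small constant, independent of the cuts, then
\[
\|u_h^n\|_{S,n}^2+2\gamma_g\,g_h^n(u_h^n,Su_h^n)
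\]
is non-increasing in $n$. No lower bound on $\dt$ is needed.
\end{corollary}
\begin{proof}
Take $y^l=0$, which has zero defect. Then $q_K^n=E_K(t-t_{n-1})\xi_K^{n-1}$, $\cL q^n=0$ and $v^n=S\xi^n$. The remainders in Lemma~\ref{lem:energy}, in~\eqref{key} and in~\eqref{erreq} all vanish. Hence
\begin{multline*}
\frac12\|\xi^n\|_{S,n}^2-\frac12\|\xi^{n-1}\|_{S,n-1}^2+\frac12\|\delta^n\|_{S,n}^2+\gamma_gg_h^n(\xi^n,S\xi^n)+c_1|q^n|_{J,n}^2\\
\le c_1|q^n|_{J,n}^2+c\,\frac{\dt}{h}\Big(\frac12\|\delta^n\|_{S,n}^2+\gamma_gg_h^{n-1}(\xi^{n-1},S\xi^{n-1})\Big).
\end{multline*}
The claim follows if $c\,\dt\le h$.
\end{proof}

\begin{remark}[CFL condition]\rm
The transport of the test functions is essential for this proof. With test functions that are constant in time, $\zeta$ would contain a further term of relative size $\dt/h$. Lemma~\ref{lem:mis} would then contain $(\dt/h)^3\|\xi^{n-1}\|_{\Omega_h^{n-1}}^2$, and the argument would need $\dt\le ch^{3/2}$.

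For $\partial_tu+a\partial_xu=0$ with $\beta=a>0$ and $a\dt\le h$ on a uniform grid, the update away from the boundary is the exact shift followed by the $L^2$ projection. It therefore reduces to the moment schemes of van Leer~\cite{vanLeer}, which are stable up to Courant number one.
\end{remark}

\section{A priori error analysis}\label{sec:4}

Let $\pi$ be the $L^2$ projection onto polynomials of degree at most $k$ on each full cell. We apply Theorem~\ref{thm:stab} to
\[
y^n=\pi u(t_n)\in V_h^n,\qquad \|y^n-u(t_n)\|_{L^\infty(\Omega_h^n)}\le ch^{k+1}.
\]
Constants may depend on the $C^{k+1}$ norm of $u$ near $\overline Q$.

\subsection{Interpolation error}

\begin{lemma}[Interpolation error]\label{lem:int}
The function $\eta=\cP^ny^{n-1}-u$ satisfies
\begin{equation}\label{eta}
|\eta|+h|\nabla_{x,t}\eta|\le ch^{k+1}\quad\text{on }K\times I_n,\quad K\in\cT_h^{n-1}.
\end{equation}
Moreover, $|y^n|_{g,n}\le ch^{k+3/2}$.
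\end{lemma}
\begin{proof}
Let $p_*$ be the Taylor polynomial of $u$ of degree $k$ at $z_K$. This point may lie outside $Q$, but its distance from $Q$ is $O(h)$. The function $\cN(u)$ is $C^k$ near $\overline Q$ and vanishes on $Q$. Its derivatives of order $i\le k-1$ at $z_K$ are therefore $O(h^{k-i})$, and they agree with those of $\cN(p_*)$. In the notation of~\eqref{Phi},
\[
p_*=\Phi\big(p_*(\cdot,t_{n-1}),r,h,z_K\big)\qquad\text{with }r=O(h^{k+1}).
\]
The coefficients of $y_K^{n-1}-p_*(\cdot,t_{n-1})$ are $O(h^{k+1})$ as well. Since $\Phi$ is locally Lipschitz, the same holds for the coefficients of $(\cP^ny^{n-1})_K-p_*$. Taylor's theorem for $p_*-u$ now gives~\eqref{eta}.

For a boundary cell $K$ at level $n$, both $y_K^n$ and $y_{R^n(K)}^n$ differ on $K$ by $O(h^{k+1})$ from the Taylor polynomial of $u(t_n)$ at $x_K$. The boundary cells have total volume $O(h)$, which gives the last bound.
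\end{proof}

\subsection{Consistency error}

\begin{lemma}[Consistency error]\label{lem:cons}
If $u_h^{n-1}$ is admissible, then
\[
|\cC^n(v)|\le c\,\dt^{1/2}h^{k+1/2}\|v\|_{*,n}\qquad\forall v\in V_h^n.
\]
\end{lemma}
\begin{proof}
The ghost penalty term in~\eqref{defect} obeys this bound, by Lemma~\ref{lem:int} and $h\le\dt^{1/2}$. Let $w=W^nv$. The exact solution satisfies $\cR^n(u;w)=0$. By Lemma~\ref{lem:lin} and~\eqref{eta},
\[
\cR^n(\cP^ny^{n-1};w)=(\cL\eta,w)_{Q^n}+J^n(\eta,w)+O(\dt\,h^{k+1})\|v\|_{\Omega^n}.
\]
Furthermore, $y^n-(\cP^ny^{n-1})(t_n)=-\pi\eta(t_n)$ on $\Omega^n$, and $\pi\eta(t_{n-1})=0$. It remains to estimate
\begin{equation}\label{rest}
-(\pi\eta(t_n),v)_{\Omega^n}+(\cL\eta,w)_{Q^n}+J^n(\eta,w).
\end{equation}
We split these integrals according to the cells of level $n-1$.

\emph{Interior cells.} Here $K\times I_n\subset Q^n$ and $w(t_n)=v$. We replace $\bar A_j$ by $A_{j,K}$, integrate by parts using~\eqref{adj}, and restore $\bar A_j$ on $\partial K$. This gives
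\[
(\cL\eta,w)_{K\times I_n}=(\eta(t_n),v)_K-(\eta(t_{n-1}),w(t_{n-1}))_K+(\bar A_{\nu_K}\eta,w)_{\partial K\times I_n}+O(\dt\,h^{k+1+d/2})\|v\|_K,
\]
where $\nu_K$ is the outer normal of $K$. The first term cancels the contribution of $K$ to the first term of~\eqref{rest}. The second vanishes, since $w(t_{n-1})$ is a polynomial of degree at most $k$. The remainders sum to $O(\dt\,h^{k+1})\|v\|_{\Omega^n}$.

On a facet between two interior cells, the third terms combine with the integrand of $J^n(\eta,w)$ to give
\[
\jump{\bar A_\nu\eta\cdot w}-\bar A_\nu\jump\eta\cdot\avg w+\frac\beta2\jump\eta\cdot\jump w=\Big(\bar A_\nu\avg\eta+\frac\beta2\jump\eta\Big)\cdot\jump w.
\]
The measure of $\cF^n$ is $O(\dt/h)$. By~\eqref{eta}, these facets contribute at most $c\,\dt^{1/2}h^{k+1/2}\|\jump w\|_{\cF^n}$.

\emph{Boundary cells.} Every remaining integral belongs to a boundary cell, to one of its facets, or to the part of $\Sigma^n$ in its closure. We have $\cL\eta=O(h^k)$, $\eta=O(h^{k+1})$ and
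\[
\pi\eta(t_n)=\pi\big(\eta(t_n)-\eta(t_{n-1})\big)=O(\dt\,h^k).
\]
By~\eqref{meas}, \eqref{inv} and~\eqref{Ebound}, each of these integrals is bounded by a fixed number of terms $c\,\dt\,h^{k+d/2}\|v\|_{K'}$, with cells $K'\in\cT_h^n$ at distance $O(h)$. There are $O(h^{1-d})$ boundary cells. By the Cauchy--Schwarz inequality, their total contribution is at most
\[
c\,\dt\,h^{k+d/2}h^{(1-d)/2}\|v\|_{\Omega_h^n}\le c\,\dt^{1/2}h^{k+1/2}\|v\|_{*,n}.
\]
Adding the contributions proves the lemma.
\end{proof}

\subsection{Convergence estimate}

\begin{theorem}[Global error]\label{thm:conv}
Let Assumptions~\ref{ass:dom}--\ref{ass:cfl} hold. Let $k\ge0$ if the problem is linear, and $k>(d+1)/2$ otherwise. There are $h_0>0$ and $c$, independent of $\dt$ and of the cuts, such that for $h\le h_0$ the scheme~\eqref{init}--\eqref{scheme} is well defined up to $t_{max}$ and
\[
\max_{0\le n\le N}\|u(t_n)-u_h^n\|_{\Omega^n}\le c\,h^{k+1/2}.
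\]
\end{theorem}
\begin{proof}
By~\eqref{init}, the function $\xi^0=u_h^0-y^0$ satisfies
\[
\|\xi^0\|_{\Omega^0}^2+\gamma_g|\xi^0|_{g,0}^2=(u_0-y^0,\xi^0)_{\Omega^0}-\gamma_gg_h^0(y^0,\xi^0).
\]
Lemma~\ref{lem:int} and~\eqref{ext} give $\|\xi^0\|_{\Omega_h^0}\le ch^{k+1}$. The functions $y^l$ are admissible for small $h$, because $k\ge2$ in the nonlinear case.

Suppose that $u_h^l$ is admissible for all $l<n$, which is no condition for $n=0$. Then $u_h^n$ is well defined by Lemmas~\ref{lem:pred} and~\ref{lem:wp}. Theorem~\ref{thm:stab} and Lemma~\ref{lem:cons} yield
\begin{equation}\label{xi}
\|\xi^n\|_{\Omega_h^n}^2\le c\exp(ct_n)\big(h^{2k+2}+t_nh^{2k+1}\big)\le c\,h^{2k+1},
\end{equation}
with a constant independent of $n$. In the nonlinear case, an inverse inequality gives
\[
\|u_h^n-u(t_n)\|_{L^\infty(\Omega_h^n)}\le c\,h^{k+1/2-d/2}\le h
\]
for $h\le h_0$, since $k+\frac12-\frac d2>1$. Thus $u_h^n$ is admissible, and~\eqref{xi} holds for all $n$ by induction. Adding the projection error completes the proof.
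\end{proof}

\section{Examples}\label{sec:5}

We verify the symmetry in Assumption~\ref{ass:sys} and condition~\eqref{diss}. Theorem~\ref{thm:conv} then applies to every solution with the regularity in Assumption~\ref{ass:sol}.

\subsection{Linear systems}

Consider a boundary condition $u-u_D\in Z(x,t)$ with bounded data $u_D$, where $Z$ is a measurable family of subspaces. Suppose that it is dissipative in the sense of Friedrichs~\cite{Friedrichs}:
\begin{equation}\label{fried}
z\cdot SA_\Gamma z\ge0\qquad\forall z\in Z.
\end{equation}
Let $\Pi$ be the $S$-orthogonal projection with kernel $Z$. Choose a constant $\kappa$ larger than the supremum of the spectral radius of $A_\Gamma$, and put
\[
b(u)=(\kappa\,\mathrm{Id}-A_\Gamma)\Pi(u-u_D).
\]
Then $b(u)=0$ is the given boundary condition. With $z_1=\Pi z$ and $z_0=z-z_1$,
\[
z\cdot S(A_\Gamma+2b')z=z_0\cdot SA_\Gamma z_0+2\kappa\,z_1\cdot Sz_1-z_1\cdot SA_\Gamma z_1\ge\kappa\,z_1\cdot Sz_1.
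\]
As $|b'z|\le c|z_1|$, condition~\eqref{diss} follows. The boundary may be characteristic, and~\eqref{fried} need not be strict. In particular, transport with inflow data is covered.

A moving reflector can increase the physical energy of a wave, so $S$ has to be adapted to the motion. Let $a(x,t)$ be a smooth field with $|a|<1$ and $a\cdot\nu=V_\Gamma$ on $\Gamma(t)$. Such a field exists if the boundary is smooth and moves smoothly with $|V_\Gamma|<1$.

\begin{example}[Wave equation]\rm
Let $\partial_t^2\varphi=\Delta\varphi$ with $\varphi=0$ on $\Gamma(t)$. Put $\sigma=\partial_t\varphi+a\cdot\nabla\varphi$, $r=\nabla\varphi$ and $M=\mathrm{Id}-aa^T$. Up to terms of order zero,
\[
\partial_t\sigma-a\cdot\nabla\sigma-\sum_{i,j}M_{ij}\partial_ir_j=0,\qquad \partial_tr+(a\cdot\nabla)r-\nabla\sigma=0.
\]
The matrix $S=\mathrm{diag}(1,M)$ symmetrises this system. For $z=(\sigma,r)$ we have $z\cdot SA_\Gamma z=-2\sigma(V_\Gamma\sigma+\nu\cdot Mr)$. This vanishes under the boundary condition $\sigma=0$.
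\end{example}

\begin{example}[Maxwell's equations]\rm
Let $\partial_t\mathbf E=\operatorname{curl}\mathbf H$ and $\partial_t\mathbf H=-\operatorname{curl}\mathbf E$, with divergence-free fields. Define the positive definite matrix $S$ by
\[
S(\mathbf E,\mathbf H)=(\mathbf E',\mathbf H')=(\mathbf E+a\times\mathbf H,\ \mathbf H-a\times\mathbf E).
\]
Up to terms of order zero,
\[
\partial_t\mathbf E+(a\cdot\nabla)\mathbf E-\operatorname{curl}\mathbf H'=0,\qquad \partial_t\mathbf H+(a\cdot\nabla)\mathbf H+\operatorname{curl}\mathbf E'=0.
\]
This system is symmetrised by $S$, and its boundary form is $2\nu\cdot(\mathbf E'\times\mathbf H')$. The form vanishes on a moving perfect conductor, where $\nu\times\mathbf E'=0$.
\end{example}

\subsection{Euler equations}

Consider an ideal gas with adiabatic exponent $\gamma>1$, density $\rho>0$, velocity $\mathbf v$ and pressure $P>0$. The unknown is $u=(\rho,\rho\mathbf v,\frac{P}{\gamma-1}+\frac12\rho|\mathbf v|^2)$. At an impermeable wall, $\theta:=\mathbf v\cdot\nu-V_\Gamma$ vanishes. The flux through the moving boundary is
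\[
F_\Gamma(u):=F_\nu(u)-V_\Gamma u=\theta\big(u+(0,0,P)\big)+P\,(0,\nu,V_\Gamma).
\]
For a constant $\kappa>0$ we take the wall flux with a penalised pressure, $B(u)=(P+\kappa\theta)(0,\nu,V_\Gamma)$; see~\cite{HGK} for such fluxes at fixed walls. This corresponds to
\[
b(u)=B(u)-F_\Gamma(u)=\theta\big(\kappa(0,\nu,V_\Gamma)-u-(0,0,P)\big),
\]
which vanishes exactly when $\theta=0$.

Let $s=\log(P\rho^{-\gamma})$. The entropy $\mathcal H=-\rho s/(\gamma-1)$ has flux $\mathcal H\mathbf v$, and its Hessian $S$ is a positive definite symmetriser~\cite{Harten}. Its gradient
\[
\omega=\Big(\frac{\gamma-s}{\gamma-1}-\frac{\rho|\mathbf v|^2}{2P},\ \frac{\rho\mathbf v}{P},\ -\frac\rho P\Big)
\]
satisfies $\omega\cdot(u+(0,0,P))=\mathcal H$ and $\omega\cdot(0,\nu,V_\Gamma)=\rho\theta/P$.

Let $\bar u$ be a state with $\bar\theta=0$. Then $b(\bar u)=0$, and $\bar\omega\cdot B(u)=0$ for every state $u$. Therefore
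\[
\Big[\mathcal H\theta-\bar\omega\cdot\big(F_\Gamma(u)-F_\Gamma(\bar u)\big)\Big]+(\omega-\bar\omega)\cdot b(u)=\mathcal H\theta+\omega\cdot b(u)=\kappa\frac\rho P\theta^2.
\]
The derivative of the square bracket with respect to $u$ is $(\omega-\bar\omega)^TA_\Gamma(u)$. Setting $u=\bar u+z$ and comparing the terms of second order in $z$, we obtain
\[
\frac12\,z\cdot\bar S(\bar A_\Gamma+2\bar b')z=\kappa\frac{\bar\rho}{\bar P}\big(\partial_u\theta(\bar u)z\big)^2.
\]
Since $|\bar b'z|\le c|\partial_u\theta(\bar u)z|$, condition~\eqref{diss} holds. Theorem~\ref{thm:conv} thus gives order $k+\frac12$ for smooth flows without vacuum, for $k\ge2$ in one and two dimensions and for $k\ge3$ in three dimensions.

\section{Concluding remarks}\label{sec:6}

We have proved that an explicit, conservative cut cell scheme of any order can be used on a moving domain with a time step proportional to the background mesh size. The ghost penalty controls the solution on small and newly uncovered cells. The transported test functions reduce the cost of the explicit treatment to terms that the scheme dissipates.

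The error estimate concerns smooth solutions, prescribed motion and exact integration over the cut space-time cells. Shocks, quadrature errors and nonlinear problems with $k\le(d+1)/2$ are not covered. The analysis shows that $c_{CFL}$ is independent of the cuts, but does not determine its best value, and no numerical experiments are reported here.

\end{document}
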